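\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\E}{\mathbf E}
\newcommand{\e}{\mathrm e}
\newcommand{\ri}{\mathrm i}
\renewcommand{\d}{\mathrm d}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{The underdamped limit of the generalized Langevin equation\\ in any dimension}
\author{Claude}
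\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limit of the generalized Langevin equation as the friction $\gamma$ tends to zero. The memory kernel is any integrable kernel whose spectral density is bounded below by a stretched exponential. We use no finite-dimensional Markovian embedding and make no integrability or ergodicity assumption on the Hamiltonian flow. On the time scale $1/\gamma$, the first integrals of finite Sobolev norm converge to a Markov process with an explicit Dirichlet form, and their expectations converge uniformly in time. In a periodic potential, the position satisfies an invariance principle on every longer time scale, with diffusion matrix $D^*/\gamma$. In dimension one, we obtain a diffusion on a graph and a closed formula for $D^*$. For Ornstein--Uhlenbeck noise, this proves a formula derived formally by Pavliotis, Stoltz and Vaes.
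\end{abstract}

\section{Introduction}

A particle coupled linearly to an infinite harmonic heat bath at inverse temperature $\beta$ obeys the \emph{generalized Langevin equation} (GLE)~\cite{Zw73,JP}. For unit mass, it reads
\begin{equation}\label{eq:gle}
 \dot q_t=p_t,\qquad
 \dot p_t=-\nabla V(q_t)-\gamma\int_0^tK(t-s)\,p_s\,\d s+\sqrt\gamma\,F(t),
\end{equation}
where $F$ is a centered stationary Gaussian process in $\R^d$ with covariance $\beta^{-1}K(t-s)\,\mathrm{Id}$. The longtime behavior at fixed $\gamma$ is studied in~\cite{JP,OP,HMN}, among other works. Here we fix the kernel $K$ and let $\gamma\to0$. This is the underdamped limit for the particle, and the weak coupling limit for the particle and the bath together. The shape of $K$ still matters in the limit, because the correlation time of $F$ remains comparable to the periods of the Hamiltonian motion.

\paragraph{Energy diffusion.}
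For small $\gamma$, the particle follows the Hamiltonian flow while its first integrals change slowly. In one dimension, the energy is expected to diffuse, with a coefficient that samples the spectral density of the bath at the harmonics of the orbit. This prediction goes back to Zwanzig~\cite{Zw59} and underlies the low friction rate theories of Carmeli and Nitzan~\cite{CN} and of Grote and Hynes~\cite{GH}. Its counterpart for finite quantum systems is the theorem of Davies~\cite{Da}.

For white noise, the limit is the Freidlin--Wentzell diffusion on the graph of level sets of the Hamiltonian~\cite{FWe,FWb}; see~\cite{BvR} for an approach by Dirichlet forms. External colored noise that is much faster than the Hamiltonian motion is treated in~\cite{BF}. These arguments do not cover~\eqref{eq:gle}. The pair $(q,p)$ is not Markovian, and the usual correctors involve the linearized flow integrated against $K$. Near a hyperbolic orbit this flow grows exponentially, whereas $K$ may decay very slowly.

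\paragraph{Effective diffusion in a periodic potential.}
For the one-dimensional Langevin equation, Hairer and Pavliotis~\cite{HP} proved that $\gamma$ times the effective diffusion coefficient converges as $\gamma\to0$. Pavliotis, Stoltz and Vaes~\cite[Result~4.1]{PSV} computed the corresponding limit for the GLE with Ornstein--Uhlenbeck noise by a formal expansion. They observed that the expansion breaks down at the separatrix, left the proof as an open problem, and suggested that the energy converges to a Markov process on a graph. They also singled out the underdamped limit as the part of their analysis that does not carry over to higher dimensions; see also~\cite{PSV2}.

\paragraph{Our contributions.}
We solve these two problems for general memory kernels and in every dimension.
\begin{itemize}
\item We prove that the slow variables of~\eqref{eq:gle} converge to a Markov process, which we identify. The Hamiltonian flow may be integrable, chaotic or mixed.
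\item For periodic $V$, we prove an invariance principle in which $\gamma\to0$ and $t\to\infty$ jointly, subject only to $\gamma t\to\infty$. In particular, the diffusive and underdamped limits commute.
\item In dimension one, we deduce the convergence to a diffusion on a graph and an explicit effective diffusion coefficient.
\end{itemize}

The main new ingredient is a gradient estimate (Proposition~\ref{prop:grad}) that replaces the energy dissipation inequality of the Markovian theory. It controls the response of the path to a perturbation, conditionally on the whole past, and it is uniform in the time horizon. With this estimate, an exact but non-closed evolution equation can be closed in the limit without any corrector. The evolution equation comes from the Furutsu--Novikov formula~\cite{No}. Trading a perturbation of the state for a shift of the noise is the idea of Bismut~\cite{Bi}, and doing so only approximately is in the spirit of Hairer and Mattingly~\cite{HM}. Our tightness proof adapts the forward--backward argument of Lyons and Zheng~\cite{LZ}. The role of first integrals in $H^1$ is known from elliptic problems with a large drift~\cite{BGW,BHN}.

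Section~\ref{sec:results} gives the assumptions and the results. Section~\ref{sec:response} contains the gradient estimate, and Section~\ref{sec:limit} the proofs of the two theorems. Dimension one is treated in Section~\ref{sec:1d}, and open questions are listed in Section~\ref{sec:concl}. The appendix recalls why the Gibbs measure is stationary.

\section{Model and main results}\label{sec:results}

\subsection{Model}

The position belongs to $\mathcal X=\R^d$ or to $\mathcal X=\T^d=(\R/2\pi\mathbf Z)^d$. On the torus, displacements $q_t-q_s$ are computed in $\R^d$. We write $x=(q,p)$ and
\[
 H(x)=V(q)+\frac{|p|^2}{2},\qquad \mu(\d x)=Z_\beta^{-1}\e^{-\beta H(x)}\,\d x .
\]

\begin{assumption}\label{as:V}
The potential $V$ is smooth and $\kappa:=\sup|\nabla^2V|$ is finite. If $\mathcal X=\R^d$, the measure $\e^{-\beta V}\d q$ is finite and satisfies a Poincar\'e inequality.
\end{assumption}

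This is the assumption made in~\cite{PSV}. It implies that $\mu$ satisfies a Poincar\'e inequality, and that $H$ and $\nabla H$ have moments of all orders.

\begin{assumption}\label{as:K}
The kernel $K(t)=\int_\R\e^{\ri\omega t}\rho(\omega)\,\d\omega$ belongs to $L^1(\R)$. The spectral density $\rho$ is even and integrable, and $\rho(\omega)\ge c\exp(-|\omega|^\alpha)$ for some $c>0$ and $\alpha\in(0,1)$.
\end{assumption}

Every integrable rational spectral density without real zeros is allowed, including those of the models GL1 and GL2 of~\cite{PSV}. So is $K(t)=(1+|t|)^{-\theta}$ for any $\theta>1$. Both assumptions are in force throughout, and $0<\gamma\le1$. The initial condition $x_0$ is always independent of $F$. The symbol $\E$ refers to $x_0\sim\mu$, and $\E_w$ to $x_0\sim w\mu$. We denote by $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ the norm and the bilinear pairing of $L^2(\mu)$, and write $\|Y\|_a=(\E|Y|^a)^{1/a}$.

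\paragraph{The limiting dynamics.}
Let $\Phi_t$ be the Hamiltonian flow of $H$, with generator $L_0=p\cdot\nabla_q-\nabla V\cdot\nabla_p$. The slow variables are the elements of
\[
 \cV=\{f\in H^1(\mu): f\circ\Phi_t=f\text{ for all }t\}=\{f\in H^1(\mu):L_0f=0\}.
\]
Let $\cK$ be the closure of $\cV$ in $L^2(\mu)$. Since $\cV$ is stable under composition with Lipschitz functions, $\cK$ is the $L^2$ space of the $\sigma$-field generated by $\cV$. For $f,g\in H^1(\mu)$, define
\begin{equation}\label{eq:form}
 \cE(f,g)=\frac1\beta\int_0^\infty K(\tau)\,\ip{(\nabla_pf)\circ\Phi_\tau}{\nabla_pg}\,\d\tau .
\end{equation}
This form need not be symmetric. Lemma~\ref{lem:coer} shows that it is closed and sectorial on $\cV$. It therefore defines a contraction semigroup $\e^{t\cL}$ on $\cK$, where $\ip{\cL f}{g}=-\cE(f,g)$ for $g\in\cV$.

\subsection{Main results}

\begin{theorem}[Averaging]\label{thm:avg}
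Let $w\in L^1(\mu)$ be a probability density. The following statements hold as $\gamma\to0$.
\begin{enumerate}
\item[(i)] For $0\le\tau_1<\dots<\tau_n$ and bounded $f_1,\dots,f_n\in\cK$,
\[
 \E_w\prod_{j=1}^nf_j(x_{\tau_j/\gamma})\longrightarrow
 \bigl\langle w,\ \e^{\tau_1\cL}f_1\,\e^{(\tau_2-\tau_1)\cL}f_2\cdots\e^{(\tau_n-\tau_{n-1})\cL}f_n\bigr\rangle .
\]
In particular, $\e^{t\cL}$ is a Markov semigroup.
\item[(ii)] For bounded $f\in\cK$, it holds $\sup_{\tau\ge0}\bigl|\E_wf(x_{\tau/\gamma})-\ip{w}{\e^{\tau\cL}f}\bigr|\to0$.
\item[(iii)] If $g=(g_1,\dots,g_N)\in\cV^N$ belongs to $W^{1,b}(\mu)$ for all $b<\infty$, then $(g(x_{t/\gamma}))_{t\ge0}$ converges in law in $C([0,\infty);\R^N)$.
\end{enumerate}
\end{theorem}

Suppose now that $\mathcal X=\T^d$. For $\xi\in\R^d$, the Lax--Milgram lemma gives a unique $\phi_\xi\in\cV$ with mean zero such that
\begin{equation}\label{eq:cell}
 \cE(\phi_\xi,g)=\ip{\xi\cdot p}{g}\qquad\text{for all }g\in\cV .
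\end{equation}
Define the symmetric nonnegative matrix $D^*$ by $\xi\cdot D^*\xi=\ip{\xi\cdot p}{\phi_\xi}=\cE(\phi_\xi,\phi_\xi)$.

\begin{theorem}[Effective diffusion]\label{thm:diff}
Let $\mathcal X=\T^d$ and $x_0\sim\mu$. Let $T=T_\gamma$ be any family of times with $\gamma T\to\infty$ as $\gamma\to0$. Then
\[
 \Bigl(\sqrt{\gamma/T}\,(q_{Tt}-q_0)\Bigr)_{t\in[0,1]}\Longrightarrow\bigl(\sqrt{2D^*}\,B_t\bigr)_{t\in[0,1]}
\]
in $C([0,1];\R^d)$, where $B$ is a standard Brownian motion, and all moments at fixed times converge. In particular,
\[
 \lim_{\gamma\to0}\ \limsup_{t\to\infty}\Bigl|\frac{\gamma}{2t}\,\mathrm{Cov}(q_t-q_0)-D^*\Bigr|=0 .
\]
Thus $\gamma D_\gamma\to D^*$ whenever the diffusion matrix $D_\gamma=\lim_{t\to\infty}\mathrm{Cov}(q_t-q_0)/2t$ exists.
\end{theorem}

By~\eqref{eq:cell}, $D^*\xi=0$ if and only if $\xi\cdot p$ is orthogonal to $\cV$. Whether the diffusion in a given direction is of order $1/\gamma$ is therefore decided by the Hamiltonian flow alone. The memory affects only the constant.

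\paragraph{Dimension one.}
For a periodic orbit of $\Phi_t$ with energy $E$, period $\Theta$ and momentum $p(t)=\sum_n\hat p_n\e^{2\pi\ri nt/\Theta}$, let
\begin{equation}\label{eq:S}
 S(E)=\int_0^\infty K(\tau)\int_0^\Theta p(t)\,p(t+\tau)\,\d t\,\d\tau
 =\pi\Theta\sum_{n\in\mathbf Z}|\hat p_n|^2\,\rho\Bigl(\frac{2\pi n}{\Theta}\Bigr).
\end{equation}
Let $\Gamma$ be the space of connected components of the level sets of $H$. If $V$ has finitely many critical points, all nondegenerate, then $\Gamma$ is a finite graph. Each edge $e$ is parametrized by the energy and carries functions $\Theta_e(E)$ and $S_e(E)$. The interior vertices correspond to the separatrices.

\begin{corollary}[Diffusion on a graph]\label{cor:graph}
Let $d=1$, let $V$ have finitely many critical points, all nondegenerate, and let $x_0\sim w\mu$. The projection of $(x_{t/\gamma})_{t\ge0}$ on $\Gamma$ converges in law in $C([0,\infty);\Gamma)$ to the diffusion with generator
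\[
 \cL f=\frac{\e^{\beta E}}{\beta\,\Theta_e}\,\frac{\d}{\d E}\Bigl(\e^{-\beta E}S_e\,\frac{\d f}{\d E}\Bigr)\quad\text{on the edge }e .
\]
Functions in its domain are continuous at the interior vertices. At each vertex they satisfy $\sum_e\pm\lim S_ef_e'=0$, with the plus sign for the edges lying above the vertex.
\end{corollary}

\begin{corollary}[Explicit coefficient]\label{cor:D}
Let $\mathcal X=\T$, let $V$ be any smooth potential, and let $E_0=\max V$. Then
\begin{equation}\label{eq:Dstar}
 D^*=\frac{8\pi^2}{\beta Z_\beta}\int_{E_0}^\infty\frac{\e^{-\beta E}}{S(E)}\,\d E .
\end{equation}
For $K(t)=\nu^{-2}\e^{-|t|/\nu^2}$, this proves the limit $\gamma D_{\gamma,\nu}\to D^*_\nu$ stated in~\cite[Result~4.1]{PSV}.
\end{corollary}

\section{Response estimates}\label{sec:response}

\subsection{Restarting the dynamics}

We regard $F$ as a random element of $L^2_{\rm loc}(\R;\R^d)$. Since $\nabla V$ is Lipschitz, equation~\eqref{eq:gle} has a unique solution on $\R$ for all data $(x_0,F)$. For $r\in\R$, the path $t\mapsto x_{r+t}$ solves~\eqref{eq:gle} with data $(x_r,F_r)$, where
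\begin{equation}\label{eq:Fr}
 F_r(t)=F(r+t)-\sqrt\gamma\int_0^rK(r+t-s)\,p_s\,\d s .
\end{equation}
The next fact is classical; see Appendix~\ref{app}.

\begin{lemma}\label{lem:stat}
If $x_0\sim\mu$, then $(x_r,F_r)$ has the law of $(x_0,F)$ for every $r$. Moreover, $(q_{-t},-p_{-t})_{t\in\R}$ has the law of $(q_t,p_t)_{t\in\R}$.
\end{lemma}

For smooth $g$ and almost every $r$,
\begin{equation}\label{eq:chain}
 \frac{\d}{\d r}g(x_r)=L_0g(x_r)+\sqrt\gamma\,\nabla_pg(x_r)\cdot F_r(0).
\end{equation}
Here $F_r(0)$ is the limit of the averages of $F_r$ over $(0,h)$ as $h\to0$. This limit exists pathwise for almost every $r$, and in mean square for every $r$.

\subsection{The adjoint process}

Consider a functional $Z=\Psi(x_{t_0},\dots,x_{t_n})$, where $0=t_0<\dots<t_n=R$ and $\Psi$ is bounded with bounded continuous gradient. On the torus, $\Psi$ may depend on the lifted positions, provided that it is unchanged when all of them are translated by the same lattice vector. Let $\nabla_j\Psi=(\nabla_{q_j}\Psi,\nabla_{p_j}\Psi)$ be the gradient in the variable $x_{t_j}$, evaluated along the path. Put $M_r=\nabla^2V(q_r)$, and for a kernel $u$ write
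\[
 (u^\sharp X)_r=\int_0^\infty u(\tau)X_{r+\tau}\,\d\tau .
\]
The \emph{adjoint process} $(Q_r,P_r)$ of $Z$ vanishes for $r>R$ and solves, on $(0,\infty)$,
\begin{equation}\label{eq:adj}
 \dot Q=MP-\sum_{j\ge1}\nabla_{q_j}\Psi\,\delta_{t_j},\qquad
 \dot P=-Q+\gamma K^\sharp P-\sum_{j\ge1}\nabla_{p_j}\Psi\,\delta_{t_j}.
\end{equation}
By Gronwall's lemma, $|(Q_r,P_r)|\le C(\gamma,R)\sum_j|\nabla_j\Psi|$.

Restart the equation at time $r$ and perturb the data $(x_r,F_r)$ by $(\delta q,\delta p,\delta F)$. To first order, the resulting change of $Z$ due to the points $x_{t_j}$ with $t_j>r$ is
\begin{equation}\label{eq:var}
 Q_r\cdot\delta q+P_r\cdot\delta p+\sqrt\gamma\int_r^RP_s\cdot\delta F(s-r)\,\d s .
\end{equation}
To see this, differentiate $Q_t\cdot\delta q_t+P_t\cdot\delta p_t$ along the linearization of~\eqref{eq:gle} and integrate over $t>r$. The two memory terms cancel by Fubini's theorem.

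By time reversal, the change due to $\delta F$ and to the points with $t_j<r$ is $\sqrt\gamma\int_0^r\widetilde P_s\cdot\delta F(s-r)\,\d s$. Here $s\mapsto\widetilde P_{R-s}$ is the process $P$ obtained by viewing $Z$ as a functional of the reversed path $(q_{R-t},-p_{R-t})$.

By Lemma~\ref{lem:stat}, $F_r$ is Gaussian and independent of $x_r$. Gaussian integration by parts with respect to $F_r$ therefore gives, for $k\in L^2(\mu;\R^d)$,
\begin{equation}\label{eq:novikov}
 \E\bigl[Z\,k(x_r)\cdot F_r(0)\bigr]=\frac{\sqrt\gamma}{\beta}\left(\int_r^RK(s-r)\,\E[k(x_r)\cdot P_s]\,\d s+\int_0^rK(s-r)\,\E[k(x_r)\cdot\widetilde P_s]\,\d s\right).
\end{equation}
The last integral is absent if $Z$ depends only on the path at times $t\ge r$.

\subsection{The gradient estimate}

The process $P$ itself can be exponentially large in $R$. Its conditional expectation given the past is much smaller. Let $\cF_r=\sigma(x_t:0\le t\le r)$, and write $\tn{X}_a=(\int_0^\infty\|X_r\|_a^2\,\d r)^{1/2}$.

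\begin{proposition}\label{prop:grad}
Let $1<a\le2$, $G_r=\E[P_r\mid\cF_r]$ and $G^q_r=\E[Q_r\mid\cF_r]$. There is a constant $C$, independent of $\gamma$, of $\Psi$ and of the times $t_j$, such that
\begin{equation}\label{eq:grad}
 \tn{G}_a+\tn{G^q}_a\le C\Bigl(\gamma^{-1/2}\|Z\|_a+\sum_{j\ge1}\|\nabla_j\Psi\|_a\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
We first bound a local time average of $P$ by shifting the noise, and then recover $P$ from this average using~\eqref{eq:adj}.

\paragraph{Step 1: choice of a filter.}
Fix $\alpha<\alpha'<1$. Let $\chi$ be a function of Gevrey class $1/\alpha'$, equal to $1$ near $0$ and supported in $(-1,1)$. Set $u(\tau)=\tau\chi(\tau/\varepsilon)$ and $\eta=-u''$ for $\tau>0$, and extend $u$, $u'$ and $\eta$ by zero to $\tau<0$. Since $\|u\|_{L^1}=O(\varepsilon^2)$ and $\|u'\|_{L^1}=O(\varepsilon)$, we can fix $\varepsilon$ such that
\begin{equation}\label{eq:small}
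 \kappa\|u\|_{L^1}+\|u'\|_{L^1}\|K\|_{L^1}\le\tfrac12 .
\end{equation}
The function $\eta$ is of the same Gevrey class and has compact support in $(0,\varepsilon)$. Hence $|\hat\eta(\omega)|\le C\exp(-c|\omega|^{\alpha'})$.

Assumption~\ref{as:K} gives $\int(1+\omega^2)^{-1}\log\rho\,\d\omega>-\infty$. By the spectral factorization theorem~\cite{DM}, there is then a real $\ell\in L^2(0,\infty)$ with $|\hat\ell|^2=2\pi\rho/\beta$ whose translates to the right span $L^2(0,\infty)$. We realize the noise as
\[
 F(t)=\int_{-\infty}^t\ell(t-s)\,\d W_s ,
\]
with $W$ a Brownian motion independent of $x_0$. The path is adapted to the filtration of $(x_0,W)$.

Define $\psi$ by $\hat\psi=\hat\eta/\hat\ell$. Then $\hat\psi\in L^2\cap L^\infty$ and $\ell*\psi=\eta$. As $\eta$ vanishes on $(-\infty,0]$, the function $\psi(-\,\cdot)$ is orthogonal to all right translates of $\ell$. Therefore $\psi$ vanishes on $(-\infty,0)$.

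\paragraph{Step 2: bound on the filtered response.}
Let $J_r=\E[(\eta^\sharp P)_r\mid\cF_r]$, and let $b\ge2$ be the exponent conjugate to $a$. Take an $(\cF_r)$-progressive process $k$, supported in $[0,R]$, with $\tn{k}_b\le1$. The process $\psi*k$ is adapted by Step~1.

By~\eqref{eq:var}, the Malliavin derivative of $Z$ is $D_sZ=\sqrt\gamma\int_0^R\ell(t-s)P_t\,\d t$. The duality $\E\int D_sZ\cdot v_s\,\d s=\E[Z\int v_s\cdot\d W_s]$ for adapted $v$~\cite[Section~1.3]{Nu} yields
\[
 \int_0^\infty\E[k_r\cdot J_r]\,\d r=\E\int_0^R(\eta*k)_t\cdot P_t\,\d t
 =\gamma^{-1/2}\,\E\Bigl[Z\int_0^\infty(\psi*k)_s\cdot\d W_s\Bigr].
\]
Pathwise, $\|\psi*k\|_{L^2(\R)}\le\|\hat\psi\|_\infty\|k\|_{L^2(\R)}$. By the Burkholder--Davis--Gundy and Minkowski inequalities, the stochastic integral is thus bounded in $L^b$ by a constant. Taking the supremum over $k$ gives
\begin{equation}\label{eq:J}
 \tn{J}_a\le C\gamma^{-1/2}\|Z\|_a .
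\end{equation}

\paragraph{Step 3: removing the filter.}
Since $u(0)=0$ and $u'(0^+)=1$, integration by parts shows that every $X$ of locally bounded variation satisfies, almost everywhere,
\[
 X=\eta^\sharp X-(u')^\sharp\dot X,\qquad (u')^\sharp X=-u^\sharp\dot X,\qquad \eta^\sharp\dot X=-(\eta')^\sharp X .
\]
Combining these identities with~\eqref{eq:adj}, we find
\begin{align}
 P_r&=\bigl(\eta^\sharp P-u^\sharp(MP)-\gamma(u')^\sharp K^\sharp P\bigr)_r+\sum_{j\ge1}\bigl(u(t_j-r)\nabla_{q_j}\Psi+u'(t_j-r)\nabla_{p_j}\Psi\bigr),\label{eq:P}\\
 Q_r&=\bigl((\eta')^\sharp P-(u')^\sharp(MP)+\gamma\eta^\sharp K^\sharp P\bigr)_r+\sum_{j\ge1}\bigl(u'(t_j-r)\nabla_{q_j}\Psi-\eta(t_j-r)\nabla_{p_j}\Psi\bigr).\label{eq:Q}
\end{align}
The right-hand sides involve $P_s$ only for $s\ge r$, and $M_s$ is $\cF_s$-measurable. By the tower property, $P_s$ may be replaced by $G_s$ when we condition on $\cF_r$. Young's inequality and~\eqref{eq:small}, applied to~\eqref{eq:P}, then give
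\[
 \tn{G}_a\le\tn{J}_a+\tfrac12\tn{G}_a+C\sum_{j\ge1}\|\nabla_j\Psi\|_a .
\]
As $\tn{G}_a$ is finite, the bound on $G$ follows from~\eqref{eq:J}. In the same way, \eqref{eq:Q} gives $\tn{G^q}_a\le C\tn{G}_a+C\sum_{j\ge1}\|\nabla_j\Psi\|_a$.
\end{proof}

\begin{remark}\label{rem:ext}
Each $x_t$ has law $\mu$, and $(Q,P)$ depends linearly and boundedly on $\nabla\Psi$ for fixed $\gamma$ and $R$. By smooth approximation, \eqref{eq:novikov} and~\eqref{eq:grad} therefore extend to products of bounded functions in $H^1(\mu)$. They also extend to $Z=(g(x_R)-g(x_0))^3$ when $g\in W^{1,b}(\mu)$ for all $b<\infty$.
\end{remark}

\section{The underdamped limit}\label{sec:limit}

\subsection{The limiting form}

\begin{lemma}\label{lem:coer}
There are $c,C>0$ such that $|\cE(f,g)|\le C\|\nabla_pf\|\,\|\nabla_pg\|$ on $H^1(\mu)$, and $\cE(f,f)\ge c\|\nabla f\|^2$ for real $f\in\cV$.
\end{lemma}

\begin{proof}
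The first bound holds because $K\in L^1$ and $\Phi_\tau$ preserves $\mu$. For $f\in\cV$, the chain rule gives $(\nabla f)\circ\Phi_t=(D\Phi_t)^{-\mathsf T}\nabla f$. The right-hand side is differentiable in $t$ with values in $L^2(\mu)$, since $\nabla^2V$ is bounded. Hence $\nabla f$ lies in the domain of the skew-adjoint generator $L_0$, and
\[
 L_0\nabla_pf=-\nabla_qf,\qquad L_0\nabla_qf=\nabla^2V\,\nabla_pf .
\]
It follows that $\|\nabla_qf\|^2=\ip{\nabla_pf}{\nabla^2V\,\nabla_pf}\le\kappa\|\nabla_pf\|^2$.

Write $\ip{(\nabla_pf)\circ\Phi_\tau}{\nabla_pf}=\int\e^{\ri\omega\tau}\sigma(\d\omega)$. The measure $\sigma$ is even, with mass $\|\nabla_pf\|^2$ and second moment $\|\nabla_qf\|^2$. At least three quarters of its mass therefore lies in $\{|\omega|\le2\sqrt\kappa\}$, and
\[
 \cE(f,f)=\frac\pi\beta\int\rho\,\d\sigma\ge\frac{3\pi}{4\beta}\Bigl(\min_{|\omega|\le2\sqrt\kappa}\rho\Bigr)\|\nabla_pf\|^2 .\qedhere
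\]
\end{proof}

By the Poincar\'e inequality, $\e^{t\cL}$ converges to the mean exponentially fast in operator norm. We also use the uniqueness theorem for parabolic equations in variational form~\cite[Chapter~3]{LM}. If $m\in L^2(0,\tau;\cV)$ satisfies $\frac{\d}{\d t}\ip{g}{m}=\cE(m,g)$ for all $g\in\cV$, then $m\in C([0,\tau];\cK)$ and
\begin{equation}\label{eq:lions}
 m(t)=\e^{(\tau-t)\cL}m(\tau).
\end{equation}

\subsection{An exact equation and its closure}

We consider two families of functionals of the path after time $r$.
\begin{itemize}
\item[(A)] $Z_r=\prod_{t_j>r}f_j(x_{t_j})$, with fixed $f_1,\dots,f_n\in\cV$ bounded by $1$ and arbitrary times $t_j$. In this case we put $\vartheta=0$.
\item[(B)] $Z_r=\exp\bigl(\ri\int_r^\infty\vartheta_s\cdot p_s\,\d s\bigr)$, with $\vartheta_s=\sqrt{\gamma/T}\,\xi(s/T)$. Here $T\ge1$ and $\xi$ is a fixed step function supported in $[0,1]$.
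\end{itemize}
In both cases $Z_r=A_{r,s}Z_s$ for $r\le s$, where $A_{r,s}$ is $\cF_s$-measurable and $|A_{r,s}|\le1$. Let
\[
 m_r(x)=\E[Z_r\mid x_r=x].
\]
From now on, $P_s$ denotes the gradient of $Z_s$ in $p_s$ at fixed $F_s$, and $G_s=\E[P_s\mid\cF_s]$. The adjoint variable of $Z_r$ at a time $s>r$ is then $A_{r,s}P_s$. Since $F_s$ is independent of $x_s$, we may differentiate under the expectation to get $\nabla_pm_s(x_s)=\E[G_s\mid x_s]$, and similarly for $\nabla_qm_s$. Proposition~\ref{prop:grad} with $a=2$ gives
\begin{equation}\label{eq:energy}
 \gamma\int_0^\infty\bigl(\|G_s\|_2^2+\|\nabla m_s\|^2\bigr)\,\d s\le C,
\end{equation}
with $C$ independent of $\gamma$, $T$ and the $t_j$. In case (A), we apply the proposition to each of the $n$ distinct products $Z_r$. In case (B), we apply it to $Z_0$, which is a function of finitely many lifted positions, and use $|A_{0,s}|=1$. The explicit dependence of $Z_s$ on $q_s$ then adds the term $-\ri\vartheta_sm_s$ to $\nabla_qm_s$. This term is harmless because $\int|\vartheta_s|^2\d s\le C\gamma$.

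We differentiate $\ip{g}{m_r}=\E[g(x_r)Z_r]$ using~\eqref{eq:chain} and~\eqref{eq:novikov}. Away from the times $t_j$ of case (A),
\begin{align}
 \frac{\d}{\d r}\ip{g}{m_r}&=\ip{L_0g}{m_r}-\ri\vartheta_r\cdot\ip{pg}{m_r}+\gamma I_r(g),\label{eq:master}\\
 I_r(g)&=\frac1\beta\int_0^\infty K(\tau)\,\E\bigl[A_{r,r+\tau}\nabla_pg(x_r)\cdot G_{r+\tau}\bigr]\,\d\tau .\notag
\end{align}
This holds for $g\in C_c^\infty$. It extends to $g\in H^1(\mu)$, because $m_r$ is bounded and $L_0$ is continuous from $H^1(\mu)$ to $L^1(\mu)$. By~\eqref{eq:energy} and Young's inequality,
\begin{equation}\label{eq:Ibound}
 \gamma\int_0^\infty|I_r(g)|^2\,\d r\le C\|\nabla_pg\|^2 .
\end{equation}

\begin{lemma}[Closure]\label{lem:closure}
Let $\gamma\to0$ and $T\to\infty$. Suppose that $N_\gamma(t):=\sqrt{\gamma T}\,\nabla_pm_{Tt}$ converges weakly in $L^2(0,1;L^2(\mu))$ to $\nabla_pv(t)$, where $v\in L^2(0,1;H^1(\mu))$. Then, for every $g\in H^1(\mu)$,
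\[
 \sqrt{\gamma T}\,I_{Tt}(g)\rightharpoonup\cE(v(t),g)\quad\text{weakly in }L^2(0,1).
\]
\end{lemma}

\begin{proof}
The sequence is bounded by~\eqref{eq:Ibound}, so it is enough to test it against continuous functions of $t$ with compact support in $(0,1)$. Put $k=\nabla_pg$ and
\[
 \Delta_\gamma(r,\tau)=\bigl\|A_{r,r+\tau}\,k(x_r)-k(\Phi_{-\tau}x_{r+\tau})\bigr\|_2\le2\|k\| .
\]
Fix $\tau$. By Gronwall's lemma, $\Phi_{-\tau}x_\tau\to x_0$ in probability. Both variables have law $\mu$, so approximating $k$ by continuous functions shows that $\|k(x_0)-k(\Phi_{-\tau}x_\tau)\|_2\to0$. In case (A), $A_{r,r+\tau}=1$ outside a set of times $r$ of measure at most $n\tau$. In case (B), $|A_{r,r+\tau}-1|\le C\sqrt{\gamma/T}\int_r^{r+\tau}|p_s|\,\d s$. By stationarity, in both cases,
\[
 \int_0^1\Delta_\gamma(Tt,\tau)^2\,\d t\to0 .
\]
Now replace $A_{r,r+\tau}k(x_r)$ by $k(\Phi_{-\tau}x_{r+\tau})$ in $\sqrt{\gamma T}I_{Tt}(g)$. By~\eqref{eq:energy}, the error in $L^1(0,1)$ is at most
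\[
 C\int_0^\infty|K(\tau)|\Bigl(\int_0^1\Delta_\gamma(Tt,\tau)^2\,\d t\Bigr)^{1/2}\d\tau ,
\]
which tends to zero by dominated convergence. After the replacement we may condition on $x_{r+\tau}$, and the expression becomes
\[
 \frac1\beta\int_0^\infty K(\tau)\,\ip{k\circ\Phi_{-\tau}}{N_\gamma(t+\tau/T)}\,\d\tau .
\]
The functions $N_\gamma$ are bounded in $L^2(0,\infty;L^2(\mu))$, and $\tau/T\to0$. After integration against the test function, dominated convergence in $\tau$ gives the limit $\cE(v(t),g)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:avg}: averaging}

A bounded element of $\cK$ is an $L^2$ limit of uniformly bounded elements of $\cV$. By stationarity, it suffices to prove (i) and (ii) for bounded $w$ and for $f,f_j\in\cV$ bounded by $1$. Absorbing $f_1$ into $w$ if necessary, we assume that $\tau_1>0$, and we put $\tau_0=0$.

\paragraph{Step 1: compactness.}
Apply~\eqref{eq:master} in case (A) with $n=1$, $t_1=R$ and $g=f_1=f$, and integrate over $(0,R)$. Since $L_0f=0$, the bound~\eqref{eq:Ibound} gives
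\begin{equation}\label{eq:holder}
 \|f(x_R)-f(x_0)\|_2^2=2\gamma\int_0^RI_r(f)\,\d r\le C_f\sqrt{\gamma R}.
\end{equation}
Now take $t_j=\tau_j/\gamma$ and set $m^\gamma(t)=m_{t/\gamma}$. By Lemma~\ref{lem:stat},
\[
 m_r(x)=\E\Bigl[\prod_{t_j>r}f_j(x_{t_j-r})\Bigm|x_0=x\Bigr].
\]
Hence~\eqref{eq:holder} gives $\|m^\gamma(t)-m^\gamma(t')\|\le C|t-t'|^{1/4}$ on each interval $[\tau_{j-1},\tau_j)$. Moreover $|m^\gamma|\le1$, $m^\gamma(\tau_j^-)=f_jm^\gamma(\tau_j)$ and $m^\gamma(\tau_n)=1$.

Along a subsequence, $m^\gamma(t)$ therefore converges weakly in $L^2(\mu)$ for every $t$, to a function $m(t)$ with the same four properties. By~\eqref{eq:energy}, the convergence also holds weakly in $L^2(0,\tau_n;H^1(\mu))$.

\paragraph{Step 2: identification of the limit.}
On each interval $(\tau_{j-1},\tau_j)$, equation~\eqref{eq:master} reads
\[
 \frac{\d}{\d t}\ip{g}{m^\gamma}=\gamma^{-1}\ip{L_0g}{m^\gamma}+I_{t/\gamma}(g).
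\]
Lemma~\ref{lem:closure} with $T=\tau_n/\gamma$ shows that $I_{t/\gamma}(g)\rightharpoonup\cE(m(t),g)$.

First take $g\in C_c^\infty$, multiply the equation by $\gamma$ and pass to the limit. This gives $L_0m(t)=0$, so $m(t)\in\cV$ for almost every $t$. Next take $g\in\cV$. The singular term vanishes, and in the limit $\frac{\d}{\d t}\ip{g}{m}=\cE(m,g)$. By~\eqref{eq:lions},
\[
 m(\tau_{j-1})=\e^{(\tau_j-\tau_{j-1})\cL}\bigl(f_jm(\tau_j)\bigr).
\]
This determines $m$, so the whole family converges. The left-hand side in (i) is $\ip{w}{m^\gamma(0)}$, and (i) follows.

\paragraph{Step 3: uniformity in time.}
It suffices to prove (ii) along sequences $\tau_\gamma$ that converge in $[0,\infty]$. If the limit is finite, the claim follows from (i) and~\eqref{eq:holder}.

Suppose that $\tau_\gamma\to\infty$, and use case (A) with $n=1$, $f_1=f$ and $t_1=\tau_\gamma/\gamma$. The constants above do not depend on $t_1$, so Steps~1 and~2 apply on every fixed interval $[0,\tau]$. Any limit point satisfies $m(0)=\e^{\tau\cL}m(\tau)$, where $m(\tau)$ is bounded by $1$ and has mean $\ip{1}{f}$. Letting $\tau\to\infty$ gives $m(0)=\ip{1}{f}$. This is also the limit of $\e^{\tau_\gamma\cL}f$, which proves (ii).

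\paragraph{Step 4: tightness.}
Let $g$ be one component of the vector in (iii), and put $Y=g(x_R)-g(x_0)$. We claim that
\begin{equation}\label{eq:kolm}
 \|Y\|_4\le C_g\sqrt{\gamma R}.
\end{equation}
By~\eqref{eq:chain} and approximation, $Y=\sqrt\gamma\int_0^R\nabla_pg(x_r)\cdot F_r(0)\,\d r$. This proves the claim for $R\le1$.

For $R\ge1$, multiply this identity by $Z=Y^3$ and use~\eqref{eq:novikov} with $k=\nabla_pg$. In the first integral of~\eqref{eq:novikov}, $k(x_r)$ is $\cF_s$-measurable, so the adjoint variable may be replaced by its conditional expectation. We bound it by Proposition~\ref{prop:grad} with $a=4/3$, using $\|Z\|_{4/3}=\|Y\|_4^3$ and $\|\nabla_1\Psi\|_{4/3}\le C_g\|Y\|_4^2$. The second integral is the same expression for the reversed path, so it obeys the same bound by Lemma~\ref{lem:stat}. We obtain
\[
 \|Y\|_4^4\le C_g\,\gamma\sqrt R\,\bigl(\gamma^{-1/2}\|Y\|_4^3+\|Y\|_4^2\bigr).
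\]
Thus $\|Y\|_4^2\le C_g(\gamma R+\gamma\sqrt R)$, which is~\eqref{eq:kolm}.

Kolmogorov's criterion now gives tightness for $x_0\sim\mu$, and hence for $x_0\sim w\mu$ by absolute continuity. Part (i) identifies the finite-dimensional distributions, so (iii) follows. \qed

\subsection{Proof of Theorem~\ref{thm:diff}: effective diffusion}

\paragraph{Step 1: moment bounds.}
We show that, for all $b<\infty$ and $R>0$,
\begin{equation}\label{eq:mom}
 \|q_R-q_0\|_b\le C_b\sqrt{R/\gamma}.
\end{equation}
This is clear for $R\le1$, so let $R\ge1$. By~\eqref{eq:Fr}, $F(t)-F_R(t-R)=\sqrt\gamma\int_0^RK(t-s)p_s\,\d s$. Integrate this identity against $h\in L^2(\R)$. By Lemma~\ref{lem:stat},
\[
 \sqrt\gamma\int_0^R(K*h)(s)\,p_s\,\d s
\]
is then the difference of two centered Gaussian vectors, each with variance at most $C\|h\|_{L^2}^2$.

Let $\zeta$ be a real Schwartz function with integral $1$ and compactly supported Fourier transform. Since $\rho$ is bounded below on compact sets, there is $h$ such that $K*h=\zeta*\mathbf 1_{[0,R]}$ and $\|h\|_{L^2}^2\le CR$. Finally, $\int_0^R|1-\zeta*\mathbf 1_{[0,R]}|\le C$, and $p_s$ has bounded moments. This proves~\eqref{eq:mom}.

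The bound~\eqref{eq:mom} gives tightness of the rescaled position and uniform integrability of its powers. It remains to identify the finite-dimensional distributions.

\paragraph{Step 2: characteristic functions.}
Consider case (B), and set
\[
 \bar m_\gamma(t)=\ip{1}{m_{Tt}},\qquad v_\gamma(t)=\sqrt{\gamma T}\,\bigl(m_{Tt}-\bar m_\gamma(t)\bigr).
\]
We must show that $\E Z_0=\bar m_\gamma(0)$ converges to $\exp(-\int_0^1\xi\cdot D^*\xi\,\d t)$.

By~\eqref{eq:energy} and the Poincar\'e inequality, $v_\gamma$ is bounded in $L^2(0,1;H^1(\mu))$. Taking $g=1$ in~\eqref{eq:master} gives
\begin{equation}\label{eq:mbar}
 \bar m_\gamma'=-\ri\,\ip{\xi\cdot p}{v_\gamma},\qquad\bar m_\gamma(1)=1 .
\end{equation}
Along a subsequence, $v_\gamma$ therefore converges weakly to some $v$, and $\bar m_\gamma$ converges uniformly to some $\bar m$. Since $\gamma T\to\infty$, we also have $m_{Tt}\to\bar m(t)$ strongly in $L^2(0,1;L^2(\mu))$.

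For general $g$, multiply~\eqref{eq:master} by $\sqrt{T/\gamma}$ and use $\ip{L_0g}{1}=0$:
\[
 \frac1{\sqrt{\gamma T}}\,\frac{\d}{\d t}\ip{g}{m_{Tt}}=\gamma^{-1}\ip{L_0g}{v_\gamma}-\ri\,\xi\cdot\ip{pg}{m_{Tt}}+\sqrt{\gamma T}\,I_{Tt}(g).
\]
The left-hand side tends to zero in the sense of distributions. Taking $g\in C_c^\infty$ and multiplying by $\gamma$ shows that $v(t)\in\cV$ for almost every $t$. Taking $g\in\cV$ and using Lemma~\ref{lem:closure}, we obtain
\[
 \cE(v(t),g)=\ri\,\bar m(t)\,\ip{\xi(t)\cdot p}{g}.
\]
As $v(t)$ has mean zero, \eqref{eq:cell} gives $v(t)=\ri\,\bar m(t)\,\phi_{\xi(t)}$. The limit of~\eqref{eq:mbar} is then
\[
 \bar m'=(\xi\cdot D^*\xi)\,\bar m,\qquad\bar m(1)=1,
\]
which gives the required value of $\bar m(0)$.

The statement on the covariance follows because $T_\gamma$ may be chosen arbitrarily large. \qed

\section{The one-dimensional case}\label{sec:1d}

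Along a periodic orbit, $\oint\dot p^2\,\d t=\oint V''p^2\,\d t\le\kappa\oint p^2\,\d t$. The argument of Lemma~\ref{lem:coer}, applied to~\eqref{eq:S}, therefore gives
\begin{equation}\label{eq:Sb}
 c\oint(p^2+|V'|^2)\,\d t\le S(E)\le C\oint p^2\,\d t ,
\end{equation}
uniformly over all periodic orbits.

On an annulus filled by periodic orbits, use the energy and the time along the orbit as coordinates, so that $\d q\,\d p=\d E\,\d t$. There, an element of $\cV$ has the form $f(H)$ with $f\in H^1_{\rm loc}$, and its derivative in $p$ is $f'(H)\,p$. The contributions of the annulus to $\ip{f}{g}$ and to $\cE(f,g)$ are
\begin{equation}\label{eq:edge}
 \frac1{Z_\beta}\int fg\,\Theta\,\e^{-\beta E}\,\d E
 \qquad\text{and}\qquad
 \frac1{\beta Z_\beta}\int f'g'\,S\,\e^{-\beta E}\,\d E .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
By~\eqref{eq:Sb}, $S_e$ is bounded below near an interior vertex. Each $f\in\cV$ therefore has a limit at that vertex along every adjacent edge. A function in $H^1$ has the same trace on both sides of a regular arc of the separatrix. Any two adjacent edges are linked by a chain of such arcs, so all these limits agree.

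Conversely, take a function on $\Gamma$ that is continuous at the interior vertices and for which the integrals~\eqref{eq:edge} with $g=f$ are finite. Its lift is in $H^1_{\rm loc}$ away from the critical points of $H$, and has finite $H^1(\mu)$ norm by~\eqref{eq:Sb}. Points are removable in dimension two, so the lift belongs to $\cV$.

This identifies $\cV$, and shows that $\cK$ is the $L^2$ space of $\Gamma$. Integrating by parts in~\eqref{eq:edge} gives the generator and the conditions at the vertices.

Every regular level curve separates the plane or the cylinder, so $\Gamma$ is a tree. For each edge $e$, let $g_e(y)$ be the energy of the point of the closed edge $e$ nearest to $y\in\Gamma$. The lifts of these functions belong to $\cV$ and satisfy $|\nabla g_e|\le|\nabla H|$. Together they embed $\Gamma$ as a closed subset of a Euclidean space. The result follows from Theorem~\ref{thm:avg}(i) and (iii).
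\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Let $g\in\cV$, and write $g=g_\pm(H)$ on $\{H>E_0,\ \pm p>0\}$. We first check that $g_+(E_0^+)=g_-(E_0^+)$. By Sard's theorem, almost every point of $\{H<E_0\}$ lies on a closed orbit that is symmetric under $p\mapsto-p$. Thus $g$ is even in $p$ on this set. For almost every $q$, the function $g(q,\cdot)$ is continuous. Evaluating it at $p=\pm\sqrt{2(E_0-V(q))}$ gives the claim.

Define
\[
 \phi=2\pi\,\mathrm{sign}(p)\int_{E_0}^{\max(H,E_0)}\frac{\d E}{S(E)} .
\]
By~\eqref{eq:Sb}, $S(E)\ge c\sqrt{E-E_0}$. Hence $\phi$ is continuous, has mean zero and belongs to $\cV$. The region $\{H<E_0\}$ does not contribute to $\ip{p}{g}$, because $g$ is even there. Using~\eqref{eq:edge} and integrating by parts, we find
\[
 \cE(\phi,g)=\frac{2\pi}{\beta Z_\beta}\int_{E_0}^\infty(g_+-g_-)'\,\e^{-\beta E}\,\d E
 =\frac{2\pi}{Z_\beta}\int_{E_0}^\infty(g_+-g_-)\,\e^{-\beta E}\,\d E=\ip{p}{g}.
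\]
So $\phi$ solves~\eqref{eq:cell} with $\xi=1$, and $D^*=\cE(\phi,\phi)$ is given by~\eqref{eq:Dstar}.

Now let $K(t)=\nu^{-2}\e^{-|t|/\nu^2}$. Along the orbit with energy $E>E_0$ and $p>0$, define $s_\nu(q(t),E)=\int_0^\infty\e^{-\tau/\nu^2}p(t+\tau)\,\d\tau$. This is the periodic solution of
\[
 p\,\partial_qs_\nu-\nu^{-2}s_\nu=-p,\qquad p=\sqrt{2(E-V(q))},
\]
and~\eqref{eq:S} gives $S(E)=\nu^{-2}\int_\T s_\nu(q,E)\,\d q$. Formula~\eqref{eq:Dstar} is therefore exactly the coefficient $D_\nu^*$ of~\cite[Result~4.1]{PSV}.

For this kernel, $\E[p_0p_t]$ decays exponentially at fixed $\gamma$~\cite[Section~2.2]{PSV}. The coefficient $D_{\gamma,\nu}$, defined there through a Poisson equation, thus equals $\int_0^\infty\E[p_0p_t]\,\d t=\lim_{t\to\infty}\mathrm{Var}(q_t-q_0)/2t$. Theorem~\ref{thm:diff} gives $\gamma D_{\gamma,\nu}\to D^*_\nu$.
\end{proof}

\section{Conclusions}\label{sec:concl}

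In the underdamped limit, the memory of the bath survives only through the form~\eqref{eq:form}. This form governs the slow variables and determines the leading order of the effective diffusion, in any dimension. The proofs leave several questions untouched.
\begin{itemize}
\item They rely on compactness and give no rate in $\gamma$. They also require an absolutely continuous initial law.
\item For $d\ge2$, computing $D^*$ amounts to describing the first integrals in $H^1(\mu)$. This is a question on the Hamiltonian flow, which we have not addressed.
\item Proposition~\ref{prop:grad} uses shifts of the noise that leave its past unchanged. No such shifts exist for band-limited noise, for which a different argument would be needed.
\end{itemize}

\appendix
\section{Proof of Lemma~\ref{lem:stat}}\label{app}

Approximate $\rho(\omega)\,\d\omega$ weakly by even, finitely supported measures of the same mass. The corresponding kernels converge to $K$ locally uniformly. Each has the form $K_n(t)=\lambda^{\mathsf T}\e^{tA}\lambda$ with an antisymmetric matrix $A$. With one copy of $z$ for each component of $p$, the system
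\[
 \dot q=p,\qquad\dot p=-\nabla V(q)+\sqrt\gamma\,\lambda^{\mathsf T}z,\qquad\dot z=Az-\sqrt\gamma\,\lambda p
\]
is divergence free and conserves $H+|z|^2/2$. It therefore preserves $\mu\otimes\mathcal N(0,\beta^{-1}\mathrm{Id})$. Eliminating $z$ gives~\eqref{eq:gle} with kernel $K_n$ and with $F_r(t)=\lambda^{\mathsf T}\e^{tA}z_r$. This proves the first claim for $K_n$.

On every bounded interval, the covariance operators of the noises converge weakly and have constant trace. The Gaussian laws thus converge on $L^2_{\rm loc}$. The map $(x_0,F,K)\mapsto(x_r,F_r)$ is continuous by Gronwall's lemma, so the first claim passes to the limit.

Finally, since $K$ is even, $(q_{-t},-p_{-t})$ solves~\eqref{eq:gle} with data $(q_0,-p_0,F(-\,\cdot))$. These data have the same law as $(q_0,p_0,F)$. \qed

\end{document}
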